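\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{Griffiths' second inequality for vector ferromagnets\\ with many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the spin--spin correlations of the classical $O(N)$ ferromagnet increase with the couplings. This is known for $N=1,2$ and is a long-standing question for $N\ge3$. We prove it on every graph in the spherical limit $N=\infty$, through an identity between correlations and effective resistances. We deduce two exact results for finite $N$ and arbitrary graphs on $n$ sites. Correlations are monotone in each coupling throughout any bounded range of rescaled couplings, once $N$ is large in terms of $n$ and the range. If $N\ge Cn^4$, they are monotone in the temperature for all couplings and at all temperatures.
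\end{abstract}

\section{Introduction}

A ferromagnet should become more ordered when it is cooled or when one of its interactions is strengthened. For the Ising model this is the content of Griffiths' second inequality \cite{Gri67,KelShe68}. Much of the rigorous theory rests on it, including the construction of infinite volume limits and the comparison of different graphs. It is natural to ask whether the same holds when the spins are vectors.

To state the question, let $n\ge2$, and let $\cJ$ be the set of symmetric $n\times n$ matrices with nonnegative entries and zero diagonal. The \emph{$O(N)$ model} with couplings $J\in\cJ$ is the law of unit vectors $\sigma_1,\dots,\sigma_n\in\R^N$ with density
\begin{equation}\label{eq:model}
\frac1{Z_N(J)}\exp\Big[N\sum_{j<k}J_{jk}\,\sigma_j\cdot\sigma_k\Big]
\end{equation}
with respect to the product of uniform measures. The factor $N$ is the usual normalization, under which couplings of order one produce correlations of order one. The \emph{two-point function} is $\Gamma^N_{xy}(J)=\E[\sigma_x\cdot\sigma_y]$. Griffiths' second inequality, in its original form for pairs of spins, reads
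\begin{equation}\label{eq:griffiths}
\frac{\partial\Gamma^N_{xy}}{\partial J_{uv}}=N\Cov(\sigma_x\cdot\sigma_y,\sigma_u\cdot\sigma_v)\ge0 .
\end{equation}

Ginibre \cite{Gin70} proved \eqref{eq:griffiths} for $N=2$. The case $N\ge3$ is a well-known problem, discussed in \cite{Abd22,PelSpi17}. Sylvester \cite{Syl80} showed that the stronger inequality behind Ginibre's proof fails for every $N\ge3$. He also showed that its apparent leading term as $N\to\infty$ is nonnegative. That term can vanish, however, and it concerns one Taylor coefficient in $J$ at a time. For $N=3,4$ there are inequalities between individual spin components \cite{Dun76,KunPfiVui76}, but they contribute to \eqref{eq:griffiths} with opposite signs. More recently, Herbst \cite{Her22} proved the Griffiths inequalities for all monomials in the scalar products when $J=0$. Abdesselam \cite{Abd22} proved stronger inequalities, also at $J=0$, in the limit of large powers of the observables.

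Here we treat interacting spins on an arbitrary graph when the number of components is large. We first show that the limit of $\Gamma^N$ as $N\to\infty$ is monotone in every coupling (Theorem~\ref{thm:spherical}). Monotonicity does not pass automatically from a limit to its approximants, because the limiting derivative can be arbitrarily small. We overcome this in two regimes. For every $n$ and $\bar J<\infty$, inequality \eqref{eq:griffiths} holds for all couplings in $[0,\bar J]$ as soon as $N\ge N_0(n,\bar J)$ (Theorem~\ref{thm:bounded}). For $N\ge Cn^4$, the map $\beta\mapsto\Gamma^N_{xy}(\beta J)$ is nondecreasing on the whole half-line, for every $J\in\cJ$ (Theorem~\ref{thm:temperature}). Both thresholds depend on $n$. We therefore do not settle \eqref{eq:griffiths} on all graphs for a fixed value such as $N=3$.

Section~\ref{sec:limit} analyzes the limit $N\to\infty$, and Section~\ref{sec:finite} contains the results for finite $N$. Appendix~\ref{app:facts} collects standard facts about networks.

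Throughout, inequalities between matrices are entrywise. A \emph{pair} is a two-element subset of $[n]=\{1,\dots,n\}$. For a pair $e=\{x,y\}$ we write $J_e=J_{xy}=J_{yx}$ and $\partial_e=\partial/\partial J_e$. The \emph{graph of $J$} consists of the pairs with $J_e\ne0$. The letter $C$ and the notation $O(\cdot)$ refer to absolute constants.

\section{Analysis of the spherical limit}\label{sec:limit}

As $N\to\infty$, the model \eqref{eq:model} becomes a spherical model \cite{KacTho71,Sta68}. In the absence of translation invariance, this model has one constraint per site \cite{Kno73}. We recall the limit in the form that we need and then prove that it is monotone.

\subsection{Free energy}

In this subsection the entries of $J$ may have either sign. Let $\cE$ be the set of positive definite $n\times n$ matrices with unit diagonal, and define
\[
\Phi(J,\Sigma)=\tfrac12\tr(J\Sigma)+\tfrac12\log\det\Sigma,\qquad F_\infty(J)=\max_{\Sigma\in\cE}\Phi(J,\Sigma).
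\]
The function $\Phi(J,\cdot)$ has a negative definite Hessian and tends to $-\infty$ at the boundary of the bounded convex set $\cE$. It therefore has a unique maximizer $G=G(J)$, which is smooth in $J$ by the implicit function theorem. This maximizer is the only element of $\cE$ such that
\begin{equation}\label{eq:kkt}
K:=G^{-1}=\Lambda-J\quad\text{for some diagonal matrix }\Lambda .
\end{equation}
Put $F_N=N^{-1}\log Z_N$. Then $\partial_eF_N=\Gamma^N_e$ and $\partial_eF_\infty=G_e$.

\begin{lemma}\label{lem:conv}
As $N\to\infty$, the function $\Gamma^N$ converges to $G$ locally uniformly in $J$, together with its derivatives of every order.
\end{lemma}

\begin{proof}
For $N\ge n$, the Gram matrix of $n$ independent uniform unit vectors in $\R^N$ has density proportional to $(\det\Sigma)^{(N-n-1)/2}$ on $\cE$ \cite[Section~5.1]{Mui82}. Hence, with $d=\binom n2$,
\[
Z_N(J)=c_Ne^{NF_\infty(J)}A_N(J),\qquad
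A_N(J)=N^{d/2}\int_\cE e^{N(\Phi(J,\Sigma)-F_\infty(J))}\,\frac{d\Sigma}{(\det\Sigma)^{(n+1)/2}},
\]
where $c_N$ does not depend on $J$. Let $J$ vary near a fixed $J^0$, and split the integral with a smooth cutoff equal to one near $G(J^0)$.

On the outer part, $\Phi-F_\infty$ is bounded above by a negative constant, and the singular factor is absorbed by $e^{(n+1)\Phi}$. This part and each of its derivatives in $J$ are thus exponentially small. By the Morse lemma with parameters, the inner part equals $N^{d/2}\int e^{-N|z|^2/2}\chi(J,z)\,dz$. Here $\chi$ is smooth, nonnegative, compactly supported in $z$, and positive at $z=0$. So $A_N$ is bounded away from zero and each of its derivatives is bounded, uniformly in large $N$. The claim follows from $\Gamma^N_e-G_e=N^{-1}\partial_e\log A_N$.
\end{proof}

Differentiating \eqref{eq:kkt} along a direction $\dot J$ gives
\begin{equation}\label{eq:dotG}
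\dot G=G(\dot J-\dot\Lambda)G ,
\end{equation}
where the diagonal matrix $\dot\Lambda$ is such that $\dot G$ has zero diagonal. The two terms compete, so the sign of $\dot G$ cannot be read from this formula.

\subsection{Ground state}

From now on $J\in\cJ$ unless stated otherwise. Since $K$ is positive definite, the nonnegative symmetric matrix $\Lambda^{-1/2}J\Lambda^{-1/2}$ has spectral radius less than one. Its Neumann series shows that $G\ge0$, and that $G_{xy}>0$ exactly when $x$ and $y$ are connected in the graph of $J$. Also, $G_{xy}<1$ for $x\ne y$.

The next identity eliminates $\Lambda$ and gives a closed system for one column of $G$. Write $\cR_{xy}(c)$ for the effective resistance between $x$ and $y$ in the network with conductances $c=(c_{jk})$.

\begin{lemma}\label{lem:resistance}
Assume that the graph of $J$ is connected. Fix $x$, and put $h_j=G_{xj}$ and $c_{jk}=J_{jk}h_jh_k$. Then for every $y\ne x$,
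\begin{equation}\label{eq:resistance}
h_y^{-2}=1+\cR_{xy}(c).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_x$ be the $x$th basis vector. We have $Kh=\delta_x$ and $h_x=1$. The matrix $\diag(h)K\diag(h)$ therefore has off-diagonal entries $-c_{jk}$, and its vector of row sums is $\delta_x$. In other words, it equals $L_c+\delta_x\delta_x^\top$, where $L_c$ is the Laplacian of the network.

Let $\theta^y$ solve $L_c\theta^y=\delta_y-\delta_x$ with $\theta^y_x=0$, so that $\theta^y_y=\cR_{xy}(c)$. Then $(L_c+\delta_x\delta_x^\top)(\bone+\theta^y)=\delta_y$. The $(y,y)$ entry of the inverse matrix is thus $1+\cR_{xy}(c)$. It is also $G_{yy}/h_y^2=h_y^{-2}$.
\end{proof}

The system \eqref{eq:resistance} expresses $h$ as a fixed point of a map that is increasing and strictly sublinear. We can then apply the classical comparison argument for such maps \cite{Kra64}. Define the increasing function $\omega(g)=g^2/(1-g^2)$ on $[0,1)$.

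\begin{theorem}\label{thm:spherical}
Let $J,J'\in\cJ$ and $t\ge1$ satisfy $J'\ge tJ$. Then $G(J')\ge G(J)$. More precisely,
\[
\omega\big(G_{xy}(J')\big)\ge t\,\omega\big(G_{xy}(J)\big)\qquad\text{for all }x\ne y .
\]
\end{theorem}

\begin{proof}
By continuity, we may assume that all off-diagonal entries of $J$ are positive. Fix $x$, and let $h,c$ and $h',c'$ be the quantities of Lemma~\ref{lem:resistance} for $J$ and $J'$. Let $\rho=\min_jh'_j/h_j>0$, and suppose that $\rho<1$. The minimum is then attained at some $y\ne x$. As $c'\ge\rho^2c$, Rayleigh's principle yields
\[
\frac1{\rho^2h_y^2}=1+\cR_{xy}(c')\le1+\frac{\cR_{xy}(c)}{\rho^2}<\frac{1+\cR_{xy}(c)}{\rho^2}=\frac1{\rho^2h_y^2},
\]
a contradiction. Hence $h'\ge h$, and so $c'\ge tc$. The last claim follows because $\omega(h_y)=1/\cR_{xy}(c)$.
\end{proof}

\begin{remark}
Adding a site amounts to raising its couplings from zero. So for any countable set of sites with nonnegative couplings, the finite volume spherical correlations increase to a limit. This limit does not depend on the exhaustion and is monotone in the couplings.
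\end{remark}

\begin{remark}
The closest result in linear algebra is a theorem of Chen \cite{Che04}; see also \cite{DelMarSan09}. It states that the Hadamard square of an inverse $M$-matrix is again an inverse $M$-matrix. The inequality $\partial_fG_e\ge0$ can also be derived from it, by attaching one weakly coupled auxiliary site to each of the pairs $e$ and $f$. We use \eqref{eq:resistance} because it also gives the quantitative bound above and the equality cases below. Both are needed for finite $N$.
\end{remark}

\subsection{Covariance}

For pairs $e,f$ and $N\le\infty$, define $X^N_{e,f}=\partial_e\partial_fF_N$. For finite $N$ this is the quantity in \eqref{eq:griffiths}.

Say that a graph on $[n]$ \emph{links} $e$ to $f$ if it contains two vertex-disjoint paths from $e$ to $f$. Paths with a single vertex are allowed. By Menger's theorem, a graph fails to link $e$ to $f$ exactly when there is a partition
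\begin{equation}\label{eq:cut}
[n]=A\sqcup\{w\}\sqcup B,\qquad e\subset A\cup\{w\},\qquad f\subset B\cup\{w\},
\end{equation}
with no edge between $A$ and $B$. Given such a partition, let $J^A$ be obtained from $J$ by keeping only the couplings inside $A\cup\{w\}$. Define $J^B$ in the same way.

\begin{lemma}\label{lem:cut}
If the graph of $J$ has no edge between $A$ and $B$, then
\[
\Gamma^N_{ab}(J)=\Gamma^N_{aw}(J^A)\,\Gamma^N_{wb}(J^B)\qquad\text{for }a\in A,\ b\in B .
\]
Moreover, $X^N_{e,f}(J)=0$ whenever the graph of $J$ does not link $e$ to $f$.
\end{lemma}

\begin{proof}
By orthogonal invariance, integrating out the spins of $B$ produces a factor that does not depend on $\sigma_w$. The law of the spins of $A\cup\{w\}$ is therefore determined by $J^A$, and similarly for $B$. Given $\sigma_w$, the two sides are independent. By invariance again, $\E[\sigma_a\mid\sigma_w]=\Gamma^N_{aw}\sigma_w$ and $\E[\sigma_b\mid\sigma_w]=\Gamma^N_{wb}\sigma_w$. This gives the first claim. In the situation \eqref{eq:cut}, $\Gamma^N_e$ is determined by $J^A$, which does not involve $J_f$. This gives the second.
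\end{proof}

In the spherical limit there are no other cases of equality.

\begin{proposition}\label{prop:strict}
If the graph of $J\in\cJ$ links $e$ to $f$, then $X^\infty_{e,f}(J)>0$.
\end{proposition}

\begin{proof}
Write $e=\{x,y\}$ and $f=\{u,v\}$, with disjoint paths from $x$ to $u$ and from $y$ to $v$. The matrix $G$ is block diagonal over the connected components. If the two paths lie in different components, \eqref{eq:dotG} gives $X^\infty_{e,f}=G_{xu}G_{vy}>0$. Otherwise we restrict to their common component, and so assume that the graph is connected.

Use the notation of Lemma~\ref{lem:resistance}, and let $q_j=\partial_f\log h_j$. We have $q_x=0$, and $q\ge0$ by Theorem~\ref{thm:spherical}. Differentiating \eqref{eq:resistance} from the right with the help of \eqref{eq:dR}, we get for every $z\ne x$
\begin{equation}\label{eq:linear}
\frac{2q_z}{h_z^2}=h_uh_v(\theta^z_u-\theta^z_v)^2+\sum_{j<k}c_{jk}(q_j+q_k)(\theta^z_j-\theta^z_k)^2 .
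\end{equation}
Let $U=\{j:q_j=0\}$, and suppose that $y\in U$. To each site $j$ associate the vector $\Theta(j)=(\theta^z_j)_{z\in U\setminus\{x\}}$. For $z\in U\setminus\{x\}$, every term on the right of \eqref{eq:linear} vanishes. Hence $\Theta(u)=\Theta(v)$, and $\Theta$ is constant along each edge that has an endpoint outside $U$.

The matrix $(\theta^z_j)_{z,j\in U\setminus\{x\}}$ is positive definite (Appendix~\ref{app:facts}), and $\Theta(x)=0$. So $\Theta$ is injective on $U$. Now follow any path from $f$ to $e\subset U$ up to its first vertex $w$ in $U$. We have $\Theta(w)=\Theta(u)$, so $w$ is the same for all such paths. This contradicts the existence of two disjoint ones. Hence $q_y>0$.
\end{proof}

\section{Monotonicity in the $O(N)$ model}\label{sec:finite}

We now return to finite $N$. The task is to bound the difference between the derivatives of $\Gamma^N$ and $G$ relative to the derivatives of $G$, which degenerate when couplings tend to zero or to infinity.

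\subsection{Bounded couplings}

For a set $S$ of pairs, write $\partial_S=\prod_{g\in S}\partial_g$. The next lemma identifies the leading Taylor coefficients of $X^\infty_{e,f}$ at a point where some couplings vanish.

\begin{lemma}\label{lem:minimal}
Let $J\in\cJ$ have graph $H$. Let $S$ be a set of pairs that is minimal, for inclusion, with the property that $H\cup S$ links $e$ to $f$. Then $\partial_SX^\infty_{e,f}(J)>0$.
\end{lemma}

\begin{proof}
We argue by induction on $|S|$. The case $S=\emptyset$ is Proposition~\ref{prop:strict}. Otherwise pick $g\in S$. By minimality, there is a partition \eqref{eq:cut} such that $H\cup(S\setminus\{g\})$ has no edge between $A$ and $B$. Since $H\cup S$ links $e$ to $f$, we must have $g=\{a,b\}$ with $a\in A$ and $b\in B$. Split $H=H_A\sqcup H_B$ and $S\setminus\{g\}=S_A\sqcup S_B$ according to the two sides.

Differentiate the product formula of Lemma~\ref{lem:cut} with respect to $J_e$, $J_f$ and the couplings in $S_A\cup S_B$. None of these pairs joins $A$ to $B$. Since $\Gamma^N_{ab}=\partial_gF_N$, letting $N\to\infty$ with Lemma~\ref{lem:conv} gives
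\begin{equation}\label{eq:factor}
\partial_SX^\infty_{e,f}(J)=\partial_{S_A}X^\infty_{e,\{a,w\}}(J^A)\;\partial_{S_B}X^\infty_{\{w,b\},f}(J^B).
\end{equation}

Let $S'_A\subset S_A$ and $S'_B\subset S_B$. We claim that $H\cup S'_A\cup S'_B\cup\{g\}$ links $e$ to $f$ if and only if $H_A\cup S'_A$ links $e$ to $\{a,w\}$ and $H_B\cup S'_B$ links $\{w,b\}$ to $f$. For the ``if'' part, concatenate the paths through $w$ and through $g$. Conversely, every path from $e$ to $f$ uses $w$ or $g$. Of two disjoint paths, one therefore uses $w$ and not $g$, and the other uses $g$ and not $w$. Cutting them there gives the required paths on the two sides.

By the claim, $S_A$ and $S_B$ are minimal for their respective problems. Both factors in \eqref{eq:factor} are then positive by induction.
\end{proof}

\begin{theorem}\label{thm:bounded}
For every $n\ge2$ and $\bar J<\infty$ there is $N_0(n,\bar J)$ with the following property. If $N\ge N_0(n,\bar J)$ and $J\in\cJ$ has all entries at most $\bar J$, then for all pairs $\{x,y\}$ and $\{u,v\}$,
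\[
\Cov(\sigma_x\cdot\sigma_y,\sigma_u\cdot\sigma_v)\ge0 .
\]
The inequality is strict if and only if the graph of $J$ links the two pairs. In particular, $\Gamma^N$ is nondecreasing in every coupling on this range.
\end{theorem}

\begin{proof}
Fix pairs $e,f$ and a point $J^0\in\cJ$ with graph $H$. By compactness, it suffices to prove the statement for all $J\in\cJ$ in a neighborhood of $J^0$ and all large $N$, with a neighborhood that does not depend on $N$.

Let $\bar H$ be the set of pairs outside $H$. For $S\subset\bar H$, let $J[S]$ be obtained from $J$ by setting the couplings outside $H\cup S$ to zero. Inclusion--exclusion gives
\[
X^N_{e,f}(J)=\sum_{S\subset\bar H}\Delta_S,\qquad \Delta_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}X^N_{e,f}(J[S']).
\]
If $H\cup S$ does not link $e$ to $f$, then $\Delta_S=0$ by Lemma~\ref{lem:cut}. In all cases, the fundamental theorem of calculus gives
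\[
\Delta_S=\mu_S\,\pi_S,\qquad \pi_S=\prod_{g\in S}J_g ,
\]
where $\mu_S$ is an average of $\partial_SX^N_{e,f}$ over the box with corners $J[S']$, $S'\subset S$. If $J$ is within distance $\delta$ of $J^0$ in the maximum norm, so is this box.

Let $\mathcal M$ be the family of minimal sets $S$ such that $H\cup S$ links $e$ to $f$. By Lemmas~\ref{lem:conv} and~\ref{lem:minimal}, there are positive constants $\delta_0,\mu_-,\mu_+$ such that, for $\delta\le\delta_0$ and all large $N$, we have $\mu_S\ge\mu_-$ for $S\in\mathcal M$ and $|\mu_S|\le\mu_+$ for all $S$. Any other set $S$ with $\Delta_S\ne0$ strictly contains some $S'\in\mathcal M$, so that $\pi_S\le\delta\pi_{S'}$ when $\delta\le1$. Therefore
\[
X^N_{e,f}(J)\ge\big(\mu_--2^{|\bar H|}\mu_+\delta\big)\sum_{S\in\mathcal M}\pi_S .
\]
Choose $\delta$ so small that the first factor is positive. The sum is nonnegative, and it is positive if the graph of $J$ links $e$ to $f$. In the remaining case $X^N_{e,f}(J)=0$ by Lemma~\ref{lem:cut}.
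\end{proof}

\subsection{Concentration for unbounded couplings}

To reach all temperatures, we need error bounds that are uniform over the whole cone $\cJ$. For a function $\Psi$ of the couplings, write $\cD\Psi(J)=\frac{d}{d\beta}\Psi(\beta J)\big|_{\beta=1}$.

\begin{proposition}\label{prop:uniform}
If $N\ge Cn^4$, then for all $J\in\cJ$ and $x\ne y$,
\begin{align}
|\Gamma^N_{xy}-G_{xy}|&\le\frac{Cn^2}{N}\,G_{xy}(1-G_{xy}),\label{eq:value}\\
|\cD\Gamma^N_{xy}-\cD G_{xy}|&\le\frac{Cn^2}{\sqrt N}\,G_{xy}(1-G_{xy}).\label{eq:slope}
\end{align}
\end{proposition}

The proof uses the classical Fourier representation of the constraints $|\sigma_j|=1$, as in \cite{BryFroSpe82,Kup80}. Put $m=N/2$. For $\lambda\in\R^n$, define
\[
Y=G^{1/2}\diag(\lambda)G^{1/2},\qquad R=(K+\ii\diag(\lambda))^{-1},\qquad T=\tr Y=\bone^\top\lambda .
\]
Let $y_1,\dots,y_n$ be the eigenvalues of $Y$, and let $s$ be its Frobenius norm. Then $s^2=\lambda^\top Q\lambda$, where $Q=(G_{jk}^2)$ is positive definite. Note that $|T|\le\sqrt n\,s$. Finally, with principal powers, let
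\[
W=e^{\ii mT}\prod_j(1+\ii y_j)^{-m}=|W|e^{\ii\vartheta},\qquad \vartheta=m\sum_j(y_j-\arctan y_j).
\]
As functions of $\lambda$, the modulus $|W|$ is even and the phase $\vartheta$ is odd. They satisfy
\begin{equation}\label{eq:W}
e^{-ms^2/2}\le|W|\le(1+s^2)^{-m/2},\qquad|\vartheta|\le ms^3/3 .
\end{equation}
We write $[r]=\int rW\,d\lambda\big/\int W\,d\lambda$ and $[r;T]=[rT]-[r][T]$.

\begin{lemma}\label{lem:fourier}
If $m>n+1$, then
\[
\Gamma^N=[R],\qquad \Gamma^N+\cD\Gamma^N=\ii m[R;T],\qquad G+\cD G=G\diag(Q^{-1}\bone)G .
\]
\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_n\in\R^N$ be jointly Gaussian, with density proportional to $\exp(-m\sum_{j,k}K_{jk}\phi_j\cdot\phi_k)$. Put $\ell_j=|\phi_j|^2$. The vector $\ell$ has a continuous positive density on $(0,\infty)^n$. Given $\ell=\beta\bone$, the directions $\phi_j/|\phi_j|$ follow \eqref{eq:model} with couplings $\beta J$. Gaussian integration gives
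\[
\E\big[e^{-\ii m\lambda^\top\ell}\big]=e^{-\ii mT}W,\qquad
\E\big[\phi_x\cdot\phi_y\,e^{-\ii m\lambda^\top\ell}\big]=R_{xy}\,e^{-\ii mT}W .
\]
The matrix $R$ is bounded in $\lambda$, and $(1+s)W$ is integrable by \eqref{eq:W}. Fourier inversion at $\ell=\beta\bone$ thus yields
\[
\beta\,\Gamma^N(\beta J)=\frac{\int R\,We^{\ii m(\beta-1)T}d\lambda}{\int We^{\ii m(\beta-1)T}d\lambda},
\]
with a positive denominator. Evaluating and differentiating at $\beta=1$ gives the first two formulas.

For the third, take $\dot J=J=\Lambda-K$ in \eqref{eq:dotG}. This gives $G+\cD G=G\diag(v)G$ for some vector $v$. Comparing diagonals shows that $Qv=\bone$.
\end{proof}

Call a function $r:\R^n\to\mathbb C$ \emph{admissible} if it is a finite convex combination of functions $r_\gamma$ with the following property: for some real linear form $t_\gamma$ and all $\lambda$,
\begin{equation}\label{eq:adm}
|t_\gamma|\le\sqrt n\,s,\qquad|r_\gamma-1+\ii t_\gamma|\le t_\gamma^2+s^2 .
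\end{equation}
The \emph{linear part} $t$ of $r$ is the same convex combination of the $t_\gamma$. Thus $-\ii t$ is the differential of $r$ at the origin.

\begin{lemma}\label{lem:adm}
The function $b^\top Rb/b^\top Gb$ is admissible for every nonzero $b\in\R^n$. So is $R_{xy}/G_{xy}$, whenever $x\ne y$ and $G_{xy}>0$.
\end{lemma}

\begin{proof}
The first function equals $\xi^\top(I+\ii Y)^{-1}\xi$, where $\xi$ is the unit vector in the direction of $G^{1/2}b$. Take $t=\xi^\top Y\xi$, and use $|(1+\ii y)^{-1}-1+\ii y|\le y^2$ for real $y$.

For the second function, apply the path formula \eqref{eq:path} to $K$ and to $K+\ii\diag(\lambda)$. For a self-avoiding path $\gamma$ from $x$ to $y$, let $\bar\gamma$ be the set of sites that it misses. Let $\iota:\R^{\bar\gamma}\to\R^n$ be the inclusion, and put $P=K^{1/2}\iota K_{\bar\gamma}^{-1/2}$ and $Y_\gamma=P^\top YP$. Then $P^\top P=I$ and $Y_\gamma=K_{\bar\gamma}^{-1/2}\diag(\lambda)_{\bar\gamma}K_{\bar\gamma}^{-1/2}$. Hence
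\[
\frac{R_{xy}}{G_{xy}}=\sum_\gamma p_\gamma\,\frac{\det(I+\ii Y_\gamma)}{\det(I+\ii Y)},\qquad
p_\gamma=\frac{\det K_{\bar\gamma}}{G_{xy}\det K}\prod_{g\in\gamma}J_g .
\]
The weights $p_\gamma$ sum to one, and they are nonnegative because $J\ge0$.

Write the ratio of determinants as $e^z$, with $z=\tr\log(I+\ii Y_\gamma)-\tr\log(I+\ii Y)$. Let
\[
t_\gamma=\tr Y-\tr Y_\gamma=\tr\big((I-PP^\top)Y\big),
\]
so that $|t_\gamma|\le\sqrt n\,s$. The ordered singular values of $Y_\gamma$ are at most those of $Y$. This implies $\operatorname{Re}z\le0$. Since $|\log(1+\ii y)-\ii y|\le y^2/2$, it also implies $|z+\ii t_\gamma|\le s^2$. The exponential is $1$-Lipschitz on the closed left half-plane, so
\[
|e^z-1+\ii t_\gamma|\le|e^z-e^{-\ii t_\gamma}|+t_\gamma^2/2\le s^2+t_\gamma^2/2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:laplace}
Let $N\ge Cn^4$, and let $r$ be admissible with linear part $t$. Then
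\[
[r]=1+O(n^2/N),\qquad \ii m[r;T]=t(Q^{-1}\bone)+O(n^2/\sqrt N).
\]
\end{lemma}

\begin{proof}
Let $\nu$ and $\nu_0$ be the probability measures with densities proportional to $|W|$ and $e^{-ms^2/2}$. Thus $\nu_0$ is Gaussian with covariance $Q^{-1}/m$. We first show that
\begin{equation}\label{eq:moments}
\nu(\psi)=\big(1+O(n^2/m)\big)\,\nu_0(\psi)
\end{equation}
for every continuous $\psi\ge0$ that is positively homogeneous of degree $k\in\{0,\dots,12\}$.

Let $\zeta$ be a Gamma variable with shape $m/2$ and rate one, so that $(1+s^2)^{-m/2}=\E e^{-\zeta s^2}$. By \eqref{eq:W}, scaling and the Cauchy--Schwarz inequality,
\[
1\le\frac{\int\psi|W|\,d\lambda}{\int\psi\,e^{-ms^2/2}d\lambda}\le\E\Big(\frac m{2\zeta}\Big)^{(n+k)/2}\le\prod_{j=1}^{n+k}\Big(1-\frac{2j}m\Big)^{-1/2}=1+O(n^2/m).
\]
Dividing by the same estimate for $\psi=1$ proves \eqref{eq:moments}.

Put $\eps=\sqrt{n/m}$ and write $r=1-\ii t+\tilde r$. Under $\nu_0$, each of $s$, $T$ and $t_\gamma$ has $L^{12}$ norm $O(\eps)$. By \eqref{eq:W}, \eqref{eq:adm}, \eqref{eq:moments} and Minkowski's inequality, the norms in $L^4(\nu)$ satisfy
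\[
\|t\|+\|T\|=O(\eps),\qquad\|\tilde r\|=O(\eps^2),\qquad\|\vartheta\|=O(m\eps^3)=O(n\eps).
\]
The measure $\nu$ is even, while $t$, $T$ and $\vartheta$ are odd. Therefore
\begin{gather*}
\nu(e^{\ii\vartheta})=1+O(n^2\eps^2),\qquad|\nu(te^{\ii\vartheta})|+|\nu(Te^{\ii\vartheta})|=O(n\eps^2),\\
\nu(tTe^{\ii\vartheta})=\nu(tT)+O(n^2\eps^4).
\end{gather*}
Here $n^2\eps^2=n^3/m$ is small. It follows that $[r]-1$ and $[T]$ are $O(n\eps^2)$, which gives the first claim.

Applying \eqref{eq:moments} to $(t\pm T)^2$ gives $\nu(tT)=m^{-1}t(Q^{-1}\bone)+O(n\eps^4)$, and this quantity is $O(\eps^2)$. Also $\nu(|\tilde rT|)=O(\eps^3)$. Altogether,
\[
[r;T]=[(r-1)T]-([r]-1)[T]=-\ii\,m^{-1}t(Q^{-1}\bone)+O(\eps^3+n^2\eps^4).
\]
Finally, $m(\eps^3+n^2\eps^4)=n^{3/2}m^{-1/2}+n^4/m=O(n^2/\sqrt N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
If $G_{xy}=0$, then $x$ and $y$ lie in different components and all the quantities involved vanish. Otherwise, let $\mathcal L$ be either of the linear forms
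\[
M\mapsto M_{xy},\qquad M\mapsto M_{xx}+M_{yy}-2M_{xy}.
\]
By Lemma~\ref{lem:adm}, the function $r=\mathcal L(R)/\mathcal L(G)$ is admissible. Its linear part is $t(\lambda)=\mathcal L(G\diag(\lambda)G)/\mathcal L(G)$. By Lemma~\ref{lem:fourier},
\[
[r]=\frac{\mathcal L(\Gamma^N)}{\mathcal L(G)},\qquad
\ii m[r;T]=\frac{\mathcal L(\Gamma^N+\cD\Gamma^N)}{\mathcal L(G)},\qquad
t(Q^{-1}\bone)=\frac{\mathcal L(G+\cD G)}{\mathcal L(G)} .
\]
Lemma~\ref{lem:laplace} then gives
\[
|\mathcal L(\Gamma^N-G)|\le\frac{Cn^2}N\,\mathcal L(G),\qquad|\mathcal L(\cD\Gamma^N-\cD G)|\le\frac{Cn^2}{\sqrt N}\,\mathcal L(G).
\]
Both $\Gamma^N$ and $G$ have unit diagonal for every $J$. The two choices of $\mathcal L$ therefore bound the same differences by multiples of $G_{xy}$ and of $1-G_{xy}$ respectively. We conclude with $\min(g,1-g)\le2g(1-g)$ for $g\in[0,1]$.
\end{proof}

\subsection{Monotonicity in the temperature}

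The error in Proposition~\ref{prop:uniform} has the same shape as the gain in Theorem~\ref{thm:spherical}. This gives our last result.

\begin{theorem}\label{thm:temperature}
There are absolute constants $C_1,C_2$ such that the following holds for all $n\ge2$, $N\ge C_1n^4$, $J\in\cJ$ and $x\ne y$.
\begin{enumerate}
\item The map $\beta\mapsto\Gamma^N_{xy}(\beta J)$ is strictly increasing on $[0,\infty)$ if $x$ and $y$ are connected in the graph of $J$. It vanishes identically otherwise.
\item If $J'\in\cJ$ satisfies $J'\ge(1+C_2n^2/N)J$, then $\Gamma^N_{xy}(J')\ge\Gamma^N_{xy}(J)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $x$ and $y$ are not connected, then $\Gamma^N_{xy}(\beta J)=0$ by symmetry, and $\Gamma^N_{xy}(J')\ge0$ by \eqref{eq:value}. Assume now that they are connected, so that $0<G_{xy}<1$.

Theorem~\ref{thm:spherical} with $J'=tJ$ and $t\downarrow1$ gives $\cD\log\omega(G_{xy})\ge1$. Equivalently,
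\[
\cD G_{xy}\ge\tfrac12\,G_{xy}(1-G_{xy}^2).
\]
If $C_1$ is large enough, \eqref{eq:slope} yields $\cD\Gamma^N_{xy}\ge\frac14G_{xy}(1-G_{xy})>0$. Applying this at each $\beta J$ with $\beta>0$ proves the first claim.

By \eqref{eq:value}, each of the three ratios $\Gamma^N_{xy}/G_{xy}$ and $(1\pm\Gamma^N_{xy})/(1\pm G_{xy})$ is $1+O(n^2/N)$. Hence
\[
\omega(\Gamma^N_{xy})=\big(1+O(n^2/N)\big)\,\omega(G_{xy})
\]
at both $J$ and $J'$. The second claim follows from Theorem~\ref{thm:spherical} with $t=1+C_2n^2/N$ and $C_2$ large enough.
\end{proof}

\section{Conclusion and open problems}

We have established monotonicity of the two-point function of the $O(N)$ ferromagnet on an arbitrary graph with $n$ sites in three regimes:
\begin{enumerate}
\item for $N=\infty$, in every coupling and without restriction;
\item for $N\ge N_0(n,\bar J)$, in every coupling on $[0,\bar J]$, with an exact description of the equality cases;
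\item for $N\ge Cn^4$, in the temperature, for all couplings.
\end{enumerate}

Our methods do not decide whether any of this holds for a fixed $N\ge3$ on all graphs. The Laplace approximations above need $N$ to be large compared with the number of sites. In particular, they give no information on infinite volume limits at fixed $N$.

A more modest question is whether $N_0$ in Theorem~\ref{thm:bounded} can be chosen independently of $\bar J$. At low temperature, the leading term of the covariance is the square of a transfer current. It vanishes for a balanced Wheatstone bridge, even though the two pairs are linked. This degeneracy is not determined by the graph alone, so Lemma~\ref{lem:minimal} has no direct analogue there. It would also be useful to have an explicit bound on $N_0(n,\bar J)$, which our compactness argument does not provide.

\appendix

\section{Facts about networks}\label{app:facts}

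We refer to \cite[Chapter~2]{LyoPer16} for background. Let $c$ be a symmetric array of nonnegative conductances whose graph is connected. Its Laplacian is defined by $\theta^\top L_c\theta=\sum_{j<k}c_{jk}(\theta_j-\theta_k)^2$. Fix a site $x$. Deleting row and column $x$ from $L_c$ leaves a positive definite matrix. Its inverse is $(\theta^z_j)_{z,j\ne x}$, where $\theta^z$ solves $L_c\theta^z=\delta_z-\delta_x$ with $\theta^z_x=0$. The effective resistance is $\cR_{xz}(c)=\theta^z_z$. Differentiating the inverse matrix gives
\begin{equation}\label{eq:dR}
\frac{\partial\cR_{xz}}{\partial c_{jk}}=-(\theta^z_j-\theta^z_k)^2 .
\end{equation}
Together with homogeneity, this gives Rayleigh's principle: if $c'\ge tc$ with $t>0$, then $\cR_{xz}(c')\le\cR_{xz}(c)/t$.

We also use the following form of Cramer's rule. Let $M$ be an invertible complex matrix whose off-diagonal entries are $-J_{jk}$. For $x\ne y$,
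\begin{equation}\label{eq:path}
(M^{-1})_{xy}=\sum_\gamma\frac{\det M_{\bar\gamma}}{\det M}\prod_{g\in\gamma}J_g .
\end{equation}
The sum is over self-avoiding paths $\gamma$ from $x$ to $y$, and the product is over the edges of $\gamma$. Here $M_{\bar\gamma}$ is the principal submatrix on the sites missed by $\gamma$, and an empty determinant equals one. To obtain \eqref{eq:path}, expand the cofactor over permutations and extract the cycle through $x$ and $y$. The sign of that cycle cancels the signs of the entries $-J_g$.

\end{document}
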